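\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title[Dihedral periodic solutions for all twists]{Periodic Solutions of Newtonian $n$-Body Problems with Dihedral Symmetry: the Full Range of Twists and Prescribed Sign Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n=2l\ge4$ equal masses which form, at every time, an orbit of the dihedral rotation group $D_l$. Wang and Zhang obtained collision-free action minimizers in a family of cones $\K_s$, $1\le s\le l$, when the twist $s$ is at most of order $n/\log n$. We prove that minimizers exist and are collision-free for every $s\le l-1$, and that there is no minimizer for $s=l$. For $s\le l/2$ we also realize every non-constant sequence of $s+1$ passages above and below the axes of binary collision. This gives at least $2^{\lfloor n/4\rfloor-1}$ geometrically distinct periodic solutions with this symmetry.

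\begin{flushleft}
Keywords: Periodic Solutions, $n$-Body Problem, Action Minimizers, Dihedral Symmetry, Topological Constraints.
\end{flushleft}
\end{abstract}
\maketitle

\section{Introduction and Main Results}

Since the figure-eight orbit of Chenciner and Montgomery \cite{CM}, minimizing the action over symmetric loops has been a major source of periodic solutions of the $n$-body problem. Marchal's averaging argument \cite{Ma}, extended by Ferrario and Terracini \cite{FT}, rules out collisions for many symmetry groups, but in general it does not respect topological constraints. Fusco, Gronchi and Negrini \cite{FGN} handled such constraints for the Platonic groups and for $D_2$. Wang and Zhang \cite{WZ} carried their method over to all dihedral groups, under a restriction on the twist of the orbit. Here we remove that restriction.

Take $n=2l\ge4$ unit masses with positions $u_0,\dots,u_{n-1}\in\R^3$. Newton's equations are the Euler--Lagrange equations of
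\[
\mathcal A=\int_0^T\Big(\frac12\sum_i|\dot u_i|^2+\sum_{i<j}\frac1{|u_i-u_j|}\Big)dt .
\]
Write the points of $\R^3=\C\times\R$ as $(z,y)$, with $z=re^{\ii\theta}$. The group $D_l=\{R_j\}_{j=0}^{n-1}$ is generated by $R(z,y)=(e^{2\pi\ii/l}z,y)$ and $S(z,y)=(\bar z,-y)$. The union $\Gamma$ of its rotation axes consists of the vertical axis $\{z=0\}$ and the lines $L_j=\R e^{\ii j\pi/l}\times\{0\}$. Let $P_j$ be the vertical plane through $L_j$, and $\hat R_j$ the reflection in $P_j$.

We impose $u_j=R_ju$, where $u=u_0$ is the \emph{generating particle}. The bodies then form two regular $l$-gons. A collision occurs exactly when $u\in\Gamma$, and it is total exactly when $u=0$. Newton's equations reduce to $\ddot u=\nabla W(u)$, where
\begin{equation}\label{W}
W(u)=\frac12\sum_{j=1}^{n-1}\frac1{|R_ju-u|}
=\frac14\Big[\frac{c_l}{r}+\sum_{j=0}^{l-1}\Big(r^2\sin^2\big(\theta-\tfrac{j\pi}l\big)+y^2\Big)^{-1/2}\Big]
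\end{equation}
and $c_l=\sum_{j=1}^{l-1}\csc(j\pi/l)$.

Fix $T>0$ and an integer $1\le s\le l$, the \emph{twist}. Put $h=l/\gcd(l,s)$ and $\tau=T/2h$. As in \cite{WZ}, we also require
\begin{equation}\label{sym}
u(-t)=\hat R_0u(t),\qquad u(2\tau-t)=\hat R_su(t).
\end{equation}
Then $u(t+2\tau)=R^su(t)$, so $u$ is $T$-periodic. Let $\overline\K_s$ be the set of $H^1$ loops that satisfy \eqref{sym} and $y(0)\le0\le y(\tau)$, and let $\K_s$ consist of its collision-free elements.

The main theorem of \cite{WZ} gives a solution in $\K_s$, obtained as a minimizer, when
\begin{equation}\label{old}
s\le\max\Big\{1,\Big(\frac{n-1}n\Big)^{3/2}\frac{\pi}{2^{3/2}}\,\frac n{\log n+\gamma}-1\Big\},
\end{equation}
where $\gamma$ is Euler's constant. The case $(n,s)=(8,2)$ is treated there separately, and $n=4$ is due to \cite{FGN}. The proportion of twists covered by \eqref{old} tends to zero as $n\to\infty$.

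To state our results, define the closed quadrants
\[
Q_j^\pm=\{(re^{\ii j\pi/l},y):r\ge0,\ \pm y\ge0\}
\]
and the cones
\[
\overline{\mathcal C}_s=\{u\in\overline\K_s:u(0)\in Q_0^-,\ u(\tau)\in Q_s^+\}.
\]
We call two solutions \emph{geometrically distinct} if they are not related by isometries, rescaling, shift or reversal of time, and relabelling of the bodies.

\begin{thrm}\label{main}
Let $n=2l\ge4$.
\begin{enumerate}
\item For every $1\le s\le l-1$, the action attains its infimum on $\overline\K_s$. Every minimizer belongs to $\K_s$ and is a solution of the $n$-body problem with minimal period $T$.
\item The same holds with $\overline{\mathcal C}_s$ in place of $\overline\K_s$. Along any minimizer in $\overline{\mathcal C}_s$ we have $\dot y>0$ on $(0,\tau)$, $\dot\theta>0$ at all times, and $\theta(\tau)-\theta(0)=s\pi/l$. Minimizers with different $s$ are geometrically distinct.
\item For $s=l$, the infimum is attained neither on $\overline\K_s$ nor on $\K_s$.
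\end{enumerate}
\end{thrm}

The cones $\K_s$ and $\K_{l-s}$ are mirror images, so $1\le s\le l/2$ already covers every cone with $s\ne l$. Throughout this range we can also prescribe on which side the generating particle passes each horizontal axis.

\begin{thrm}\label{words}
Let $n=2l\ge4$ and $1\le s\le l/2$, and let $\omega=(\omega_0,\dots,\omega_s)\in\{-1,1\}^{s+1}$ be non-constant. There is a collision-free $T$-periodic solution satisfying \eqref{sym} such that $\dot\theta>0$, $\theta(0)=0$, $\theta(\tau)=s\pi/l$, and
\[
\operatorname{sign}y=\omega_j\quad\text{at the time when }\theta=j\pi/l,\qquad j=0,\dots,s.
\]
\end{thrm}

\begin{cor}\label{count}
For $1\le s\le l/2$, the cone $\K_s$ contains at least $2^{s-1}$ solutions. The $n$-body problem has at least $2^{\lfloor n/4\rfloor-1}$ geometrically distinct periodic solutions of the form $u_j=R_ju$.
\end{cor}

\begin{remark}
For odd $s$, a rescaling of the solution with twist $1$ already lies in $\K_s$, with $y$ changing sign $s$ times in $[0,\tau]$. The minimality and monotonicity in Theorem \ref{main} show that our solutions are not such repetitions. For $s<l/2$, part (2) gives two distinct solutions with monotone height in $\K_s$: one from $\overline{\mathcal C}_s$, and the mirror image of one from $\overline{\mathcal C}_{l-s}$.
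\end{remark}

\begin{remark}
The closest precedent for Theorem \ref{words} is the work of Yu \cite{Yu}, who used sign sequences and monotone constraints to find exponentially many spatial double choreographies. The idea of such a coding is taken from there. His symmetry class is different: the bodies are not required to form regular polygons. We make no claim about general sign sequences when $s>l/2$, or about non-minimizing solutions in $\K_l$.
\end{remark}

The proofs follow the scheme of \cite{FGN,WZ}: level estimates for total collisions and local deformations for partial ones. In \cite{WZ} the action of a total collision is bounded below pair by pair, which loses a factor of order $(\log n)^{2/3}$. We use instead the standard bound given by the minimum of $W$ on the unit sphere. The main new step is a single test path that lies below this level and serves for all $s$. It has a partial collision at each end, like the Schubart-type orbits studied in \cite{Sh}.

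\section{Coercivity}

By homogeneity we take $\tau=1$. Loops satisfying \eqref{sym} correspond, by reflection, to paths on $[0,1]$ from $P_0$ to $P_s$. Their action is $2hn$ times
\[
A(u)=\int_0^1\Big(\frac12|\dot u|^2+W(u)\Big)dt .
\]

We treat both theorems together. Choose integers $0=j_0<j_1<\dots<j_k=s\le l-1$ and signs $\omega_0,\dots,\omega_k$, not all equal. Call the quadrants $G_i=Q_{j_i}^{\omega_i}$ the \emph{gates}. An $H^1$ path $u:[0,T']\to\R^3$ is \emph{admissible} if there are \emph{gate times}
\[
0=t_0\le t_1\le\dots\le t_k=T'\quad\text{with}\quad u(t_i)\in G_i .
\]
Let $X$ be the set of admissible paths with $T'=1$. We need two cases.
\begin{itemize}
\item[(I)] $k=1$, $G_0=Q_0^-$ and $G_1=Q_s^+$. Then $X$ is identified with $\overline{\mathcal C}_s$.
\item[(II)] $k=s\le l/2$ and $j_i=i$, with the signs of Theorem \ref{words}.
\end{itemize}

\begin{prop}\label{coer}
$A$ is coercive on $X$ and attains a finite minimum $a$ there.
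\end{prop}

\begin{proof}
Choose $i$ with $\omega_i\ne\omega_{i+1}$. The closed cones $G_i$ and $G_{i+1}$ meet only at $0$. Hence
\[
|u(t_i)|\le C|u(t_{i+1})-u(t_i)|\le C\|\dot u\|_{L^2}
\]
for $u\in X$, which gives coercivity. Passing to convergent subsequences of gate times shows that $X$ is closed under uniform convergence, so it is weakly closed. The functional $A$ is weakly lower semicontinuous by Fatou's lemma, and it is finite on any admissible polygonal path avoiding $\Gamma$.
\end{proof}

\begin{lem}[Gordon \cite{Go}]\label{gordon}
Let $\mu>0$. If $\zeta\in H^1(\R/2\Z,\C)$ vanishes at some time or has nonzero winding number about $0$, then
\[
\int_0^2\Big(\frac12|\dot\zeta|^2+\frac\mu{|\zeta|}\Big)dt\ge3(\pi\mu)^{2/3}.
\]
\end{lem}

\begin{prop}\label{sl}
For $s=l$, the infimum of $A$ on $\overline\K_l$ and on $\K_l$ is $\frac32(\pi/4)^{2/3}$, and it is not attained.
\end{prop}

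\begin{proof}
Let $u\in\overline\K_l$ and $\zeta=\operatorname{Im}z+\ii y$, so that $|\zeta|$ is the distance to $L_0$. The loop $\zeta$ has period $2$. By \eqref{sym} and $y(0)\le0\le y(1)$, it either vanishes somewhere or has odd winding number. Since $W>1/(4|\zeta|)$, Lemma \ref{gordon} gives $A(u)>\frac32(\pi/4)^{2/3}$.

Conversely, take $u(t)=(c+\ii\rho\sin\pi t,-\rho\cos\pi t)$ with $\rho^3=1/(4\pi^2)$. For large real $c$ this loop lies in $\K_l$. Its action tends to $\frac12\pi^2\rho^2+\frac1{4\rho}=\frac32(\pi/4)^{2/3}$ as $c\to\infty$.
\end{proof}

\section{Estimates on Collisions and the Proofs of the Theorems}

\subsection{Total Collision}
Let $m=\min_{|u|=1}W(u)$.

\begin{prop}[Lower bound]\label{lower}
If $u\in X$ has a total collision, then $A(u)\ge\frac32(\pi m)^{2/3}$. Consequently, no minimizer has a total collision if some $v\in X$ satisfies
\begin{equation}\label{crit}
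\|\dot v\|_{L^2}\int_0^1W(v)\,dt<\pi m .
\end{equation}
\end{prop}

\begin{proof}
We have $|\dot u|\ge|\frac d{dt}|u||$ and $W(u)\ge m/|u|$. Apply Lemma \ref{gordon} to the even $2$-periodic extension of $|u|$. The second assertion follows because $X$ is a cone and
\[
\min_{\lambda>0}A(\lambda v)=\frac32\Big(\|\dot v\|_{L^2}\int_0^1W(v)\,dt\Big)^{2/3}.\qedhere
\]
\end{proof}

Put
\[
b=\frac\pi{2l},\qquad \beta=\frac b{\sin b},\qquad M=\int_b^{\pi/2}\frac{d\theta}{\sin\theta}=\log\cot\frac b2,
\]
and, for $0\le j\le l-1$,
\[
d_j=\sin 2jb,\qquad e_j=\sin(2j+1)b.
\]
For $l\ge3$ we have $\sin b\le\frac12$ and $\beta\le\pi/3<1.05$. We shall use two estimates valid for $l\ge3$, which are proved at the end of this subsection. First,
\begin{equation}\label{cl}
0\le M-bc_l<0.55 .
\end{equation}
Second, there is $p>0$ such that
\begin{equation}\label{p}
4m=\sqrt{1+p^2}\,\Big[c_l+\sum_{j=0}^{l-1}(e_j^2+p^2)^{-1/2}\Big],\qquad \frac12\sin b\le p^2\le1 .
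\end{equation}

\begin{prop}[Upper bound for all twists]\label{upI}
In case \textup{(I)}, some $v\in X$ satisfies \eqref{crit}.
\end{prop}

\begin{proof}
Let $\kappa$ be the Kepler fall from rest,
\[
\kappa(t)=\cos^2(E/2),\qquad \pi t=E+\sin E,\qquad 0\le E\le\pi .
\]
Then $\kappa(0)=1$, $\dot\kappa(0)=0$, $\kappa(1)=0$ and $\ddot\kappa=-\pi^2/(8\kappa^2)$. Since $dt=\frac2\pi\kappa\,dE$ and $\dot\kappa=-\frac\pi2\tan(E/2)$, we get
\[
\int_0^1\frac{dt}\kappa=2,\qquad \int_0^1\dot\kappa^2dt=\frac{\pi^2}4 .
\]
By Taylor's formula,
\[
\frac{1-\kappa(t)}{t^2}=\frac{\pi^2}8\int_0^1(1-\sigma)\kappa(\sigma t)^{-2}d\sigma.
\]
This is increasing in $t$ and equals $1$ at $t=1$, so $\kappa(t)\ge1-t^2$. With $\tilde\kappa(t)=\kappa(1-t)$ it follows that
\begin{equation}\label{anti}
\kappa^2+\tilde\kappa^2\ge(1-t^2)^2+(2t-t^2)^2=1+2t^2(1-t)^2\ge1 .
\end{equation}

Take $p$ from \eqref{p} if $l\ge3$, and $p=1$ if $l=2$. Define
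\[
v(t)=\big(\kappa(t),\,p\tilde\kappa(t)\big)\in\C\times\R .
\]
Then $v(0)=(1,0)\in Q_0^-$, and $v(1)=(0,p)\in Q_s^+$ for every $s$. So $v\in X$, and $\|\dot v\|_{L^2}=\frac\pi2\sqrt{1+p^2}$.

For positive functions put $[f]=(\frac12\int_0^1f^{-1/2}dt)^{-2}$. This functional is homogeneous of degree one, and it is superadditive by the reverse Minkowski inequality. We have $[\kappa^2]=[\tilde\kappa^2]=1$, while $[\kappa^2+\tilde\kappa^2]\ge4$ by \eqref{anti}. Splitting off $\min(d_j^2,p^2)(\kappa^2+\tilde\kappa^2)$ gives
\[
[d_j^2\kappa^2+p^2\tilde\kappa^2]\ge|d_j^2-p^2|+4\min(d_j^2,p^2)=d_j^2+p^2+2\min(d_j^2,p^2)=:B_j .
\]
By \eqref{W}, therefore,
\begin{equation}\label{test}
\|\dot v\|_{L^2}\int_0^1W(v)\,dt\le\frac\pi4\sqrt{1+p^2}\,\Big[c_l+\sum_{j=0}^{l-1}B_j^{-1/2}\Big].
\end{equation}

For $l=2$ the right side is $\frac\pi4\cdot\frac52\sqrt2<\frac\pi4\cdot3.54$. In this case $4W$ is the sum of the inverse distances to the three coordinate axes. On the unit sphere the squares of these distances add up to $2$, so $4m\ge3\sqrt{3/2}>3.67$ by Jensen's inequality. Thus \eqref{crit} holds.

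Now let $l\ge3$. By \eqref{p} and \eqref{test}, it suffices to prove
\begin{equation}\label{sums}
\sum_{j=0}^{l-1}B_j^{-1/2}<\sum_{j=0}^{l-1}(e_j^2+p^2)^{-1/2}.
\end{equation}
For $1\le j\le l-1$ we have $d_j\ge\sin2b\ge\sqrt3\sin b$. Hence $e_j\le d_j+\sin b\le\sqrt3\,d_j$, so that $e_j^2-d_j^2\le2d_j^2$. Also
\[
e_j^2-d_j^2=\sin b\,\sin(4j+1)b\le\sin b\le2p^2 .
\]
Thus $B_j\ge e_j^2+p^2$, which settles the terms $1\le j\le l-2$.

We compare the terms $j=0$ and $j=l-1$ together. Put $x=\sin^2b/p^2$, so that $0<x\le2\sin b\le1$. We have $e_0=e_{l-1}=\sin b$, $B_0=p^2$ and $d_{l-1}^2\ge3xp^2$. So it is enough to show
\[
1+\big(1+3x+2\min(3x,1)\big)^{-1/2}<2(1+x)^{-1/2}.
\]
For $x\le\frac13$, convexity shows that the left side is at most $2-\frac32x$ and the right side is at least $2-x$. For $\frac13\le x\le1$, the inequality reads $\sqrt{1+x}+1/\sqrt3<2$, and it holds because $\sqrt2+1/\sqrt3<1.992$. This proves \eqref{sums}.
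\end{proof}

\begin{prop}[Upper bound for all sign sequences]\label{upII}
In case \textup{(II)}, some $v\in X$ satisfies \eqref{crit}.
\end{prop}

\begin{proof}
If $l=2$, then $s=1$, and this is case (I) up to $y\mapsto-y$. Let $l\ge3$ and take $p$ from \eqref{p}. We use a zigzag on the unit cylinder: $v(t)=(e^{\ii\theta},y)$, where $\theta=2sbt$ and
\[
y=\omega_j\,p\,(b-|\theta-2jb|)\quad\text{for }|\theta-2jb|\le b .
\]
Then $v\in X$ and $\|\dot v\|_{L^2}=2sb\sqrt{1+p^2}\le\frac\pi2\sqrt{1+p^2}$.

Extend $|y|$ to an even $2b$-periodic function $\eta(\theta)$. Averaging \eqref{W} over a period gives
\[
4b\int_0^1W(v)\,dt=bc_l+\int_0^{\pi/2}\frac{d\theta}{\sqrt{\sin^2\theta+\eta^2}} .
\]
The integral over $[b,\pi/2]$ is at most $M$. On $[0,b]$ we have $\sin\theta\ge\theta/\beta$, so the remaining part is at most
\[
\beta\int_0^1\frac{dx}{\sqrt{x^2+p^2(1-x)^2}}=\frac{\beta g(p)}{\sqrt{1+p^2}},\qquad g(p)=\arsinh p+\arsinh\frac1p .
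\]
By \eqref{p}, inequality \eqref{crit} will follow from
\begin{equation}\label{goal}
\sqrt{1+p^2}\,(M-bc_l)+\beta g(p)<2N,\qquad N:=b\sum_{j=0}^{l-1}\sqrt{\frac{1+p^2}{e_j^2+p^2}} .
\end{equation}

Suppose first that $\frac13\le p\le1$. The function $g$ decreases on $(0,1]$, and $g(\frac13)<2.15$. By \eqref{cl}, the left side of \eqref{goal} is less than $0.55\sqrt2+1.05\cdot2.15<\pi$. On the other hand, $2N\ge2bl=\pi$.

Suppose now that $p\le\frac13$. Then $\sqrt{1+p^2}<1.06$ and $g(p)\le\frac13+\log(2.06/p)$. The left side of \eqref{goal} is therefore less than $1.7+1.05\log(1/p)$.

To bound $N$, note that $(\sin^2\theta+p^2)^{-1/2}$ is symmetric about $\pi/2$ and decreasing on $[0,\pi/2]$. Also $b/p=\beta\sin b/p\le2\beta p\le0.7$ by \eqref{p}. Hence
\[
N\ge\int_b^{\pi/2}\frac{d\theta}{\sqrt{\theta^2+p^2}}\ge\log\frac\pi p-\frac bp>\log\frac1p+0.44 .
\]
Since $\log(1/p)>1$, this gives \eqref{goal}.
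\end{proof}

It remains to prove \eqref{cl} and \eqref{p}.

\begin{lem}
Estimate \eqref{cl} holds for $l\ge3$.
\end{lem}

\begin{proof}
The function $\csc$ is convex on $(0,\pi)$. The midpoint rule with step $2b$ on $[b,\pi-b]$ gives $bc_l\le M$. The trapezoidal rule on $[2b,\pi-2b]$ gives
\[
bc_l\ge\int_{2b}^{\pi/2}\frac{d\theta}{\sin\theta}+\frac b{\sin2b}\ge M-\beta+\frac12 .
\]
Finally, $\beta-\frac12<0.55$.
\end{proof}

The next lemma is due to Ferrario and Portaluri \cite{FP}. We include a short proof.

\begin{lem}\label{angle}
For fixed $r>0$ and $y$, $W$ is an increasing function of $\cos2l\theta$.
\end{lem}

\begin{proof}
Write each term of the sum in \eqref{W} as
\[
\frac{\sqrt2}r\big(c-\cos(2\theta-2\pi j/l)\big)^{-1/2},\qquad c=1+2y^2/r^2.
\]
Use $x^{-1/2}=\frac1\pi\int_0^\infty\sigma^{-1/2}(x+\sigma)^{-1}d\sigma$ together with the identity
\[
\sum_{j=0}^{l-1}\frac1{\xi-\cos(2\theta-2\pi j/l)}=\frac{\mathsf T_l'(\xi)}{\mathsf T_l(\xi)-\cos2l\theta},\qquad \xi=c+\sigma>1,
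\]
where $\mathsf T_l$ is the Chebyshev polynomial. The right side increases with $\cos2l\theta$.
\end{proof}

\begin{lem}
For $l\ge3$, there is $p>0$ satisfying \eqref{p}.
\end{lem}

\begin{proof}
By Lemma \ref{angle}, $m$ is attained at $\theta=b$. With $q=y^2/r^2$ we thus have $4m=\min_{q\ge0}\Phi(q)$, where
\[
\Phi(q)=\sqrt{1+q}\,\Big[c_l+\sum_j(e_j^2+q)^{-1/2}\Big].
\]
As in \cite{FP}, we differentiate:
\[
2\sqrt{1+q}\,\Phi'(q)=c_l-\sum_j(1-e_j^2)(e_j^2+q)^{-3/2}.
\]
The right side increases with $q$. At $q=1$ the sum is at most $\sum_j(1-e_j^2)=l/2<l-1\le c_l$, so $\Phi'(1)>0$.

At $q=\frac12\sin b$, the two terms $j=0$ and $j=l-1$ have $1-e_j^2\ge\frac34$ and $e_j^2+q\le\sin b\le b$. So the sum is at least $\frac32b^{-3/2}$. On the other hand, \eqref{cl} gives
\[
c_l\le b^{-1}\log(2/b)\le\sqrt2\,b^{-3/2}.
\]
Hence $\Phi'(\frac12\sin b)<0$, and the minimum point $q=p^2$ lies between $\frac12\sin b$ and $1$.
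\end{proof}

\subsection{Partial Collision}
In this subsection the gates are arbitrary, with $s\le l-1$.

\begin{thrm}\label{partial}
Let $u$ be a minimizer of $A$ on $X$ without total collision. Then $u$ is a collision-free solution of $\ddot u=\nabla W(u)$ on $[0,1]$. It is orthogonal to $P_0$ at $t=0$ and to $P_s$ at $t=1$. Moreover, $\dot\theta>0$ and $\theta(1)-\theta(0)=s\pi/l$.
\end{thrm}

The vertical planes through the rays $\theta\in b\Z$ are planes of symmetry of $W$. We call them \emph{mirrors}. By uniqueness, a collision-free solution that is tangent to a mirror stays in it.

Fix gate times for $u$, and let $\Sigma_i$ be the closed sector $\{j_{i-1}\pi/l\le\theta\le j_i\pi/l\}$. Its angle $\alpha$ is less than $\pi$. Measuring $\theta$ from its first wall, define $F_i:\R^3\to\Sigma_i$ by $F_i(re^{\ii\theta},y)=(re^{\ii f(\theta)},y)$, where
\[
f(\theta)=\begin{cases}\theta,&0\le\theta\le\alpha,\\ 2\alpha-\theta,&\alpha\le\theta\le2\alpha,\\ \operatorname{dist}(\theta,\frac{2\pi}l\Z),&2\alpha\le\theta\le2\pi.\end{cases}
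\]
This map is $1$-Lipschitz, preserves $W$ and the norm, and is the identity on $\Sigma_i$. Replacing $u$ by $F_i\circ u$ on each $[t_{i-1},t_i]$ gives another minimizer without total collision. So we assume for now that $u$ is \emph{folded}, that is,
\begin{equation}\label{fold}
u([t_{i-1},t_i])\subset\Sigma_i,\qquad i=1,\dots,k .
\end{equation}

Suppose that $u(t_c)\neq0$ lies on a rotation axis $L$. Choose Euclidean coordinates $(\zeta,x)\in\C\times\R$ in which $L=\{\zeta=0\}$. Near $u(t_c)$ we have
\[
W=\mu/|\zeta|+W_0,\qquad \mu>0,\quad W_0\ge0\text{ smooth},
\]
and every gate containing $u(t_c)$ coincides with a half-plane bounded by $L$. Small variations of $x$ supported near $t_c$ are therefore admissible. This gives $\ddot x=\partial_xW_0$ weakly, so $\dot x$ is bounded near $t_c$.

For small $\delta>0$, let $I$ be the component of $\{t:|\zeta(t)|<\delta\}$ that contains $t_c$, and let $t^-<t^+$ be its ends. Since the action is finite, $I$ shrinks to $\{t_c\}$ as $\delta\to0$. In particular, its closure contains no gate time other than possibly $t_c$.

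Put $\nu=2$ if $0<t_c<1$, and $\nu=1$ otherwise. Let $\phi^\pm$ be arguments of $\zeta(t^\pm)$, with two exceptions. If $t_c=0$, then $\phi^-$ is an argument of the half-plane $G_0$. If $t_c=1$, then $\phi^+$ is an argument of $G_k$.

The next lemma plays the role of the comparison with Keplerian arcs in \cite{TV,FGN,WZ}. Allowing the duration to vary makes a blow-up unnecessary.

\begin{lem}\label{deform}
Suppose that, for all small $\delta$, the arguments can be chosen so that
\begin{itemize}
\item $\Psi=|\phi^+-\phi^-|\le\nu\pi$, and
\item turning monotonically about $L$ from $\phi^-$ to $\phi^+$, one meets in order all the gates $G_i$ with $t_i=t_c$.
\end{itemize}
Then $\Psi\to\nu\pi$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $A_I$ be the action of $u$ on $I$. From $|\zeta|\le\delta$ and
\[
\frac12|\dot\zeta|^2+\frac\mu{|\zeta|}\ge\sqrt{\frac{2\mu}{|\zeta|}}\,|\dot\zeta|
\]
we obtain
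\begin{equation}\label{AI}
|I|\le\delta A_I/\mu,\qquad A_I\ge\nu\sqrt{8\mu\delta}.
\end{equation}
By scaling, an admissible path of duration $T'$ has action at least $aT'^{1/3}\ge a\min(1,T')$. So if $u|_I$ is replaced by an arc of any duration, and the resulting path is admissible, then the action $A'$ of the new arc satisfies
\begin{equation}\label{free}
A'\ge A_I-a|I|\ge(1-O(\delta))A_I .
\end{equation}

We construct the arc in the Levi-Civita coordinate $w$, where $\zeta=w^2$. Let $w^\pm=\sqrt\delta\,e^{\ii\phi^\pm/2}$. If $\nu=2$, take the segment from $w^-$ to $w^+$. If $t_c=0$, take the segment to $w^+$ from its orthogonal projection on $\R w^-$. The case $t_c=1$ is symmetric. In every case the segment lies in $|w|\le\sqrt\delta$ and has length
\[
\lambda=\nu\sqrt\delta\,\sin(\Psi/2\nu).
\]

Run along this segment with $x=x(t^-)$ fixed and with $\frac12|\dot\zeta|^2=\mu/|\zeta|$. This takes time $O(\delta\lambda)$ and action $\sqrt{8\mu}\,\lambda(1+O(\delta))$. Then move parallel to $L$, with speed $\delta^{-1/2}$, from $x(t^-)$ to $x(t^+)$. If $t_c=1$ this last step is not needed and we omit it. Otherwise it takes place at $|\zeta|=\delta$. Since $\dot x$ is bounded, it costs $O(\delta^{-1/2}|I|)=O(\sqrt\delta)A_I$.

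The new path meets the gates in order, by hypothesis. This remains true when the segment contains $w=0$, since the gates are closed. Now \eqref{AI} and \eqref{free} give $\lambda\ge(1-O(\sqrt\delta))\nu\sqrt\delta$. Hence $\sin(\Psi/2\nu)\to1$.
\end{proof}

If $t_c$ is not a gate time, then $\nu=2$ and we can choose $\Psi\le\pi$, which contradicts the lemma. So collisions can occur only at gate times, and $u$ is a classical solution between them. Two cases remain.

\subsubsection{Collisions on the vertical axis}\label{vert}
Take $\zeta=z$, and choose $\phi^\pm\in[0,s\pi/l]$. By \eqref{fold}, the angles of all gates with $t_i=t_c$ lie between $\phi^-$ and $\phi^+$. Lemma \ref{deform} applies, but $\Psi\le s\pi/l<\pi$, a contradiction.

Hence $r>0$ on $[0,1]$. Distinct gates meet only on the vertical axis, so $t_0<t_1<\dots<t_k$.

\subsubsection{Collisions on a horizontal axis}
Here $t_c=t_i$ and $L=L_{j_i}$. We assume $i<k$; for $i=k$ the same argument applies with time reversed. Choose $\zeta=\varrho e^{\ii\phi}$ so that $G_i$ is locally $\{\phi=0\}$ and $\Sigma_{i+1}\subset\{\operatorname{Im}\zeta\ge0\}$. By \eqref{fold}, we can take $\phi^-\in[-\pi,0]$ and $\phi^+\in[0,\pi]$. Lemma \ref{deform} gives $\phi^+\to\pi$.

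This is the exceptional type of collision identified in \cite{FGN}. As there, we show that it forces the motion to be planar. For $t>t_i$ near $t_i$, conservation of energy gives $|\dot\zeta|^2=2\mu/\varrho+O(1)$. Therefore
\[
\tfrac12\tfrac{d^2}{dt^2}\varrho^2=\mu/\varrho+O(1)>0,
\]
and $\varrho$ is strictly increasing. In particular, $\phi(t)\to\pi$ as $t\downarrow t_i$.

The angular momentum $J=\varrho^2\dot\phi$ tends to $0$ as $t\downarrow t_i$, because $|J|\le\varrho|\dot\zeta|$. The function $W_0$ is even in both $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, so
\[
|\dot J|=|\partial_\phi W_0|\le C\varrho^2|\sin\phi|.
\]
Integrating and using the monotonicity of $\varrho$, we get
\[
|\dot\phi(t)|\le C\int_{t_i}^t|\pi-\phi(t')|\,dt' .
\]
It follows that $\phi\equiv\pi$ for $t>t_i$ near $t_i$. So $u$ stays in the mirror $P_{j_i}$ on all of $[t_i,t_{i+1}]$. But $P_{j_i}\cap G_{i+1}$ is contained in the vertical axis, which was excluded in \ref{vert}.

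\begin{proof}[Proof of Theorem \ref{partial}]
We have shown that a folded minimizer is collision-free. Each arc $u|_{[t_{i-1},t_i]}$ is then a smooth solution. It lies in no mirror, since $r>0$ and $\theta$ changes by an amount in $(0,\pi)$. So it is transverse to every mirror that it meets, including at its ends.

In particular, the open arc lies in the interior of $\Sigma_i$, and $u$ crosses each intermediate gate from one side to the other at a point of its relative interior. Small variations near these times are therefore admissible, and $u$ is a solution on all of $[0,1]$. Variations of the endpoints within $G_0$ and $G_k$ give the orthogonality.

Now let $u$ be any minimizer without total collision. Applying the above to its folded version, we see that $u((t_{i-1},t_i))$ lies in one component of $F_i^{-1}(\operatorname{int}\Sigma_i)$. The only component whose boundary contains both walls of $\Sigma_i$ is $\operatorname{int}\Sigma_i$ itself. Hence $u$ was already folded.

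Finally, suppose that $u$ meets a half-plane $\theta=jb$ twice. Both times then lie in one interval $(t_{i-1},t_i)$. Reflecting the arc between them gives a minimizer with a corner, which is impossible. So each half-plane $\theta=jb$, $0\le j\le2s$, is met exactly once, and $r^2\dot\theta>0$ there by transversality. Between two successive meetings, $\frac d{dt}(r^2\dot\theta)=\partial_\theta W$ does not change sign, by Lemma \ref{angle}. Thus $\dot\theta>0$ throughout.
\end{proof}

\subsection{Proofs of the Main Results}
By Propositions \ref{coer}, \ref{lower}, \ref{upI} and \ref{upII}, minimizers exist in cases (I) and (II) and have no total collision. Theorem \ref{partial} applies to them. By the orthogonality at the endpoints, they extend through \eqref{sym} to collision-free $T$-periodic solutions. In case (II) this proves Theorem \ref{words}, since $u(t_j)\in G_j\setminus\Gamma$.

To distinguish solutions, let $l\ge3$. For each of our solutions, $\dot u(0)$ and $\dot u(\tau)$ are independent horizontal vectors, and $y(0)\ne0$. So the trajectory of $u$ spans $\R^3$. It follows that $D_l$ is exactly the group of orthogonal maps that permute the $n$ functions $u_j(\cdot)$.

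An isometry relating two of our solutions fixes the centre of mass $0$, and so it normalizes $D_l$. Hence it preserves the vertical axis and permutes the planes $P_j$. Two quantities are therefore geometric invariants:
\begin{itemize}
\item[(a)] the angles $|\Delta\theta|$ swept between consecutive zeros of $\dot y$;
\item[(b)] the sequence of signs of $y$ at successive crossings of the planes $P_j$, up to shift, reversal and overall sign.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=(z,y)$ be a minimizer in case (I). Then $y(0)<0<y(1)$. Choose a zero $t_*$ of $y$, and put $\tilde y(t)=\int_{t_*}^t|\dot y|$. The path $(z,\tilde y)$ belongs to $X$, has the same kinetic energy as $u$, and satisfies $|\tilde y|\ge|y|$. Since $W$ is strictly decreasing in $|y|$, minimality forces $|\tilde y|=|y|$. Evaluating at $t=0$ and $t=1$ gives $\dot y\ge0$.

By \eqref{W}, $\ddot y=-K(t)y$ with $K>0$. At an interior zero of $\dot y$ we would have $\ddot y=0$, hence $y=0$, and then $y\equiv0$. So $\dot y>0$ on $(0,1)$.

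Every period of $u$ is consequently a multiple of $2\tau$. Since $u(t+2\tau)=R^su(t)$ and $r>0$, the minimal period is $2h\tau=T$. The invariant (a) equals $s\pi/l$, which distinguishes different values of $s$. (For $l=2$ there is only one value.) This proves (2).

A loop in $\overline\K_s$ has $u(0)\in Q_0^-\cup Q_l^-$ and $u(\tau)\in Q_s^+\cup Q_{s+l}^+$. The maps $z\mapsto-z$ and $z\mapsto\bar z$ preserve $W$. They identify each of the four resulting cones with $\overline{\mathcal C}_s$ or $\overline{\mathcal C}_{l-s}$, and $s$ and $l-s$ give the same $h$. So (1) follows from (2). Part (3) is Proposition \ref{sl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The $2^{s-1}$ sequences with $\omega_0=-1$ and $\omega_s=1$ give different solutions in $\K_s$.

For the second assertion we may assume $l\ge3$. Take $s=\lfloor l/2\rfloor=\lfloor n/4\rfloor$. The invariant (b) of the solution given by $\omega$ is the extension of $\omega$ to $\Z$ defined by $\omega_{-j}=\omega_j=\omega_{2s-j}$. This extension is unchanged by reversal.

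If two such extensions satisfy $\omega'_j=\pm\omega_{j+e}$ for all $j$, then $e$ is a centre of symmetry of $\omega$. The integer centres of symmetry form a set $d\Z$, and $\omega$ has period $2d$. So at most four sequences give equivalent solutions. There are $2^{s+1}-2$ non-constant sequences, and hence at least $\lceil(2^{s+1}-2)/4\rceil=2^{s-1}$ geometrically distinct solutions.
\end{proof}

\end{document}
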